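\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Flags in quadratic lattices and Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count flags of primitive sublattices with prescribed discriminants in the genus of a positive definite lattice of rank $n$. The generating series is an orthogonal period of a degenerate Eisenstein series on $\GL_n$. For a parabolic subgroup with $r$ blocks, we express it through the multiple Dirichlet series attached to the double covers of $\GL_a$ and $\GL_b$ with $a+b=2r$, whatever the value of $n$. For subspaces of unimodular lattices the identity is made explicit at every prime. We deduce that $\Z^n$ has $D^{n/2-1+o(1)}$ primitive sublattices of rank $k$ and discriminant $D$ when $n\ge5$ and $2\le k\le n-2$.
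\end{abstract}
\maketitle

\section{Introduction}

The classical formulas for sums of $n$ squares are of two kinds. For even $n$ they involve divisor sums, as in the theorems of Jacobi, and the generating series is built from products of two Dirichlet $L$-functions. For odd $n$ they involve values of quadratic $L$-functions, as in the theorem of Gauss, and the generating series comes from a double Dirichlet series. Once $n>8$, these formulas describe an average over the genus of $\Z^n$.

One may count sublattices in place of vectors. By the \emph{discriminant} of a lattice we mean its Gram determinant. Let $r_{k,n}(D)$ be the number of primitive sublattices of $\Z^n$ of rank $k$ and discriminant $D$. Aka, Einsiedler and Wieser \cite{AEW} related $r_{2,4}(D)$ to the square of a class number. Chinta and Pereira J\'unior \cite[Thm.~6.1]{CP} then proved that, for an explicit constant $c$,
\begin{equation}\label{eq:CP}
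\zeta_2(2w)\zeta_2(2w-1)\sum_{D\equiv3\ (4)}\frac{r_{2,4}(D)}{D^w}=c\,Z^{(3)}_{A_3}(1,1,w-1).
\end{equation}
The subscript $2$ removes the Euler factor at $2$. On the left is part of an orthogonal period of the Eisenstein series for the $(2,2)$ parabolic of $\GL_4$. On the right is part of the quadratic Weyl group multiple Dirichlet series of type $A_3$, which belongs to the double cover of $\GL_4$. The proof uses the Klein correspondence, as does the recent treatment of $r_{2,4}$ by Wurzinger \cite{Wu}, and so is confined to planes in four-space. On the other hand, a conjecture of Jacquet \cite{Ja} relates orthogonal periods to metaplectic Whittaker coefficients in every rank.

Our main result, Theorem \ref{thm:main}, extends \eqref{eq:CP} to every rank $n$, every positive definite integral lattice, every parabolic subgroup and all discriminants. Write $\cZ_a$ for the series of type $A_{a-1}$. If the parabolic has $r$ blocks, we show that the period is a finite sum of terms
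\[
(\text{zeta factors})\times(\text{factors at the bad primes})\times\cZ_a\,\cZ_b,\qquad a+b=2r.
\]
Thus the ranks that occur are governed by the number of blocks and not by $n$. In particular the series of type $A_3$ suffices for every Grassmannian. For two blocks, $\{a,b\}$ is $\{4,0\}$ or $\{2,2\}$ if both have even size, $\{3,1\}$ if exactly one does, and $\{2,2\}$ if neither does. The last two cases contain the two kinds of classical formula. We prove two further results.
\begin{itemize}
\item In general the factors at the bad primes are rational functions of bounded degree, given by $p$-adic volumes which we do not evaluate. For subspaces of unimodular lattices we do evaluate them. The resulting identity holds in every dimension with no congruence condition on $D$ (Theorem \ref{thm:uni} and Proposition \ref{prop:two}).
\item For $n\ge5$ and $2\le k\le n-2$ we obtain an asymptotic formula for $r_{k,n}(D)$ itself, and $r_{k,n}(D)=D^{n/2-1+o(1)}$ (Theorem \ref{thm:count}). This answers the last question of \cite[\S8]{CP}, which goes back to \cite{AEW}. To pass from the genus to $\Z^n$ we use a theorem of Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW}.
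\end{itemize}

Two earlier results are close to ours. Chinta and Offen \cite{CO1} wrote the period of the Borel Eisenstein series for $\Z^3$ as a finite sum of products of double Dirichlet series. For two blocks and the genus of \emph{even} unimodular lattices, the period is essentially the Koecher--Maass series of a Siegel Eisenstein series of level one, which was computed by Ibukiyama and Katsurada \cite{IK1,IK2}.

The paper is arranged as follows. Section \ref{sec:genus} expresses the number of flags through local densities. Section \ref{sec:wmds} recalls the multiple Dirichlet series and proves a formula which lowers their rank by two. The local densities are computed in Section \ref{sec:local}, and the main theorem is proved in Section \ref{sec:main}. Sections \ref{sec:uni} and \ref{sec:count} contain the two further results, and Section \ref{sec:further} lists some open problems.

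\section{Genus classes and representation numbers}\label{sec:genus}

Fix a positive definite integral symmetric matrix $Q$ of size $n$. Put $\Delta=\det Q$ and let $S$ be the set of primes dividing $2\Delta$. For a symmetric matrix $y$ we write $g\cdot y=gy\,{}^tg$, we let $d_j(y)$ be the upper left minor of size $j$, and we let $\epsilon(y)$ be the number of integral automorphs of $y$. Put $K_p=\GL_n(\Z_p)$. Additive Haar measures give volume $1$ to the integral points, and $(\ ,\ )_p$ is the Hilbert symbol.

Let $n=n_1+\dots+n_r$ with $r\ge2$, and put $\ell_i=n_1+\dots+n_i$. We call $\ell_1,\dots,\ell_{r-1}$ the \emph{outer} nodes. The other elements of $\{1,\dots,n-1\}$ are the \emph{inner} nodes and form a set $I$. Let $P$ be the block lower triangular parabolic of type $(n_1,\dots,n_r)$. We study
\[
Z_P(w)=\sum_{[y]}\frac1{\epsilon(y)}\sum_{\delta\in P(\Z)\backslash\GL_n(\Z)}\ \prod_{j\text{ outer}}d_j(\delta\cdot y)^{-w_j}=\sum_DR_P(D)\prod_{j\text{ outer}}D_j^{-w_j},
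\]
where $[y]$ runs over the classes in the genus of $Q$. The sum over $\delta$ is the degenerate Eisenstein series attached to $P$. Up to elementary factors $Z_P$ is its period over the orthogonal group of $Q$, as in \cite[\S\S2--4]{CP}. The coefficient $R_P(D)$ is the weighted number of flags of primitive sublattices whose member of rank $j$ has discriminant $D_j$.

For nonzero $D_1,\dots,D_{n-1}\in\Z_p$, put $D_0=1$, $D_n=\Delta$ and
\[
\beta_p(D_1,\dots,D_{n-1})=\frac{2^n}{(1-p^{-1})^n}\,\frac{\vol\{y\in K_p\cdot Q: d_j(y)\in D_j\Z_p^{\times2}\text{ for all }j\}}{|D_1\cdots D_{n-1}|_p}.
\]
Let $E$ be the set of $e\in\{0,1\}^r$ with $e_i=0$ whenever $n_i=1$. For $e\in E$ put
\begin{equation}\label{eq:hasse}
h_p^e=\prod_{i=1}^r\Big((D_{\ell_{i-1}},-D_{\ell_i})_p\prod_{\ell_{i-1}\le j<\ell_i}(D_j,-D_{j+1})_p\Big)^{e_i}.
\end{equation}
Finally, set $s_j=1$ for $j\in I$, and $s_j=w_j+1-(n_i+n_{i+1})/2$ for the outer node $j=\ell_i$.

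\begin{prop}\label{prop:mass}
We have $R_P(D)\prod D_j^{-w_j}=c_P\sum_{e\in E}\prod_p\sigma_p^e(D)$, with the primes in increasing order, where
\begin{align*}
c_P&=\Delta^{(n_r+1)/2}\prod_{i=1}^r\prod_{j=2}^{n_i}\pi^{-j/2}\Gamma(j/2)\zeta(j),\\
\sigma_p^e(D)&=\Big(\frac{1-p^{-1}}2\Big)^{n-r}\sum_{(D_j)_{j\in I}}h_p^e\,\beta_p(D_1,\dots,D_{n-1})\prod_{j=1}^{n-1}|D_j|_p^{s_j}.
\end{align*}
The inner $D_j$ run over $(\Z_p\setminus\{0\})/\Z_p^{\times2}$.
\end{prop}

\begin{proof}
Let $U$ be the unipotent radical of $P$, and write $y=u\cdot\diag(y_1,\dots,y_r)$ with $u\in U$. The number $R_P(D)$ counts the $P(\Z)$-orbits of matrices in the genus with the given outer minors, each weighted by the inverse of the order of its stabilizer. By strong approximation for $U$,
\[
R_P(D)=\sum_{[y_1],\dots,[y_r]}\ \prod_i\frac1{\epsilon(y_i)}\prod_p\vol\{u\in U(\Q_p):u\cdot\diag(y_1,\dots,y_r)\in K_p\cdot Q\}.
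\]
Here $[y_i]$ runs over the $\GL_{n_i}(\Z)$-classes of positive definite rational matrices of determinant $D_{\ell_i}/D_{\ell_{i-1}}$. The product over $p$ depends only on the genera of the $y_i$. By the Minkowski--Siegel formula \cite[\S6.8]{Ki}, the genus of a matrix $y'$ of size $m$ has mass
\[
2\prod_{j=1}^m\pi^{-j/2}\Gamma(j/2)\prod_p\frac2{\kappa_m}\int_{\GL_m(\Z_p)\cdot y'}\frac{dy}{|\det y|_p^{(m+1)/2}},\qquad\kappa_m=\prod_{j=1}^m(1-p^{-j}),
\]
where the initial $2$ is omitted if $m=1$.

The genera of a given determinant correspond to the families of $\Z_p$-classes of that determinant, almost all unimodular, whose Hasse invariants $h_p$ have product $1$ \cite[Chs.~6, 9]{Ca}. Following Ibukiyama and Saito \cite{IS}, we replace this condition and the initial $2$ by $\sum_{e_i}\prod_ph_p(y_i)^{e_i}$. For each $e$ the sum over families then factors over the primes. Since $dy=du\prod_i|\det y_i|_p^{n-\ell_i}dy_i$, the product formula gives
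\begin{equation}\label{eq:mass}
R_P(D)=c_P\prod_{i<r}D_{\ell_i}^{(n_i+n_{i+1})/2}\sum_{e\in E}\prod_p\frac{2^r}{(1-p^{-1})^r}\int\prod_ih_p(y_i)^{e_i}\,dy.
\end{equation}
The integral is over the $y\in K_p\cdot Q$ with $d_j(y)\in D_j\Z_p^{\times2}$ for outer $j$. Now subdivide according to the inner minors. Over $\Q_p$ the block $y_i$ is equivalent to the diagonal form with entries $d_j/d_{j-1}$, $\ell_{i-1}<j\le\ell_i$, so the integrand is \eqref{eq:hasse}.
\end{proof}

\section{Weyl group multiple Dirichlet series}\label{sec:wmds}

\subsection{The $p$-parts}
Fix a prime $p$ and variables $z_1,\dots,z_n$. Put
\[
x_{ij}=p^{-1/2}z_i/z_j,\qquad x_j=x_{j,j+1},\qquad\cD_n=\prod_{i<j}(1-x_{ij}^2).
\]
The polynomial $\cD_n$ is even in each of $x_1,\dots,x_{n-1}$. Given a node $j$ and a series $F=\sum c(v)\x^v$, a \emph{$j$-slice} of $F$ is a sum $\sum_{v_j}c(v)t^{v_j}$ with the other $v_i$ fixed. Its \emph{level} is $m=v_{j-1}+v_{j+1}$, where $v_0=v_n=0$. Let $F^+$ and $F^-$ be the parts of $F$ of even and odd level.

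Chinta and Gunnells \cite{CG} construct a rational function $f_n=\sum H_p(v)\x^v$ with constant term $1$ such that, for each $j$, both $(1-x_j)f_n^+$ and $z_jf_n^-$ are symmetric in $z_j,z_{j+1}$. By \cite[\S2]{CFG}, $N_n=\cD_nf_n$ is a polynomial. We put $f_0=f_1=1$. For example,
\begin{equation}\label{eq:f4}
f_4=\frac{1-x_1x_2-x_2x_3+x_1x_2x_3+px_1x_2^2x_3(1-x_1-x_3+x_1x_2x_3)}{(1-x_1)(1-x_2)(1-x_3)(1-px_1^2x_2^2)(1-px_2^2x_3^2)(1-p^2x_1^2x_2^2x_3^2)}.
\end{equation}

For even $m$, let $\cP_m$ be the space of polynomials satisfying $g(t)=(pt^2)^{m/2}g(1/pt)$. It is stable under $t\mapsto-t$, and $\cP_m\cP_{m'}\subset\cP_{m+m'}$. The lowest and highest degrees of a nonzero element of $\cP_m$ add up to $m$. Since $\cD_n/(1-x_j^2)$ is symmetric in $z_j,z_{j+1}$, its $j$-slices of level $m$ lie in $\cP_m$. The symmetry of $f_n$ says that the $j$-slices of $N_n$ lie in
\begin{equation}\label{eq:slices}
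(1+t)\cP_m\quad(m\text{ even}),\qquad(1-t^2)\cP_{m-1}\quad(m\text{ odd}).
\end{equation}
Indeed, the quotient of a slice by $1+t$ or $1-t^2$ satisfies the functional equation, and it has no pole at $\pm1$ because it has none at $\pm1/p$.

The next lemma abstracts the support and uniqueness arguments of \cite{CFG}. A \emph{$j$-neighbor} of $v$ is a vector, possibly $v$ itself, which agrees with $v$ outside the $j$th place.

\begin{lem}\label{lem:support}
Let $V\subset\Z_{\ge0}^{n-1}$ be nonempty. Put $v_0=0$ and fix $v_n\ge0$.
\begin{enumerate}
\item[(a)] Suppose that $v_n=0$ and that, for all $j$, each $v\in V$ has a $j$-neighbor $v'\in V$ with $2v_j'\le v_{j-1}+v_{j+1}$. Then $0\in V$.
\item[(b)] Suppose that, for all $j$, each $v\in V$ has a $j$-neighbor $v'\in V$ with $v_j+v_j'\le v_{j-1}+v_{j+1}+c$. Put $\mu_j=v_j-v_{j-1}+c(j-1)$. Then for $v\in V$ any $k$ of $\mu_1,\dots,\mu_n$ have sum at least $c\binom k2$. In particular $v_j\le v_n+cj(n-j)$.
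\end{enumerate}
\end{lem}

\begin{proof}
(a) An element of $V$ with least coordinate sum is a nonnegative convex sequence vanishing at both ends. It is therefore zero.

(b) Induct on the sum of the $k$ indices. For the indices $1,\dots,k$ the sum of the $\mu_j$ is $v_k+c\binom k2$. Any other index set contains some $j+1$ but not $j$. The neighbor $v'$ has $\mu_j'\le\mu_{j+1}$ and $\mu'_i=\mu_i$ for $i\ne j,j+1$, so we may replace $v$ by $v'$ and $j+1$ by $j$. The last assertion comes from the indices $j+1,\dots,n$.
\end{proof}

By (a), $N_n$ is the only series with constant term $1$ satisfying \eqref{eq:slices}. This has two consequences. First, $N_n|_{z_1=0}=N_{n-1}(z_2,\dots,z_n)$. Second, since multiplying the coefficients by $(-1)^{\sum v_jv_{j+1}}$ preserves \eqref{eq:slices},
\begin{equation}\label{eq:parity}
H_p(v)=0\quad\text{unless }\textstyle\sum_jv_jv_{j+1}\text{ is even}.
\end{equation}

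\subsection{Lowering the rank}
The following is a form of the type $A$ case of the residue formula of Diaconu, Ion, Pa\c sol and Popa \cite[Thm.~A]{DIPP}. We give a direct proof, modelled on the recursions for polynomial solutions of the quantum Knizhnik--Zamolodchikov equation \cite{DZ}.

\begin{prop}\label{prop:contract}
At $x_j=1/p$ we have
\[
(1-p^{-1})f_n^+=\frac{f_{n-2}(z_1,\dots,z_{j-1},z_{j+2},\dots,z_n)}{\prod_{i<j}(1-x_{ij}^2)\prod_{i>j+1}(1-x_{j+1,i}^2)}.
\]
\end{prop}

\begin{proof}
Put $u=p^{-1/2}$ and $M_n=z_2z_3^2\cdots z_n^{n-1}N_n$, which is homogeneous of degree $\binom n2$. By Lemma \ref{lem:support}(b) with $c=1$, it is a polynomial whose joint degree in any two variables is at most $\binom n2-\binom{n-2}2=2n-3$. For each $i$, \eqref{eq:slices} says that
\begin{equation}\label{eq:exchange}
M_n=(z_{i+1}+uz_i)\big(S_i+(z_{i+1}-uz_i)S_i'\big),
\end{equation}
where $S_i,S_i'$ are symmetric in $z_i,z_{i+1}$ and contain only terms of even joint degree in these two variables.

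Let $g$ be the value of $M_n$ at $z_j=\tau$, $z_{j+1}=u\tau$. Then $g=2u\tau S_j(\tau,u\tau)$ is odd in $\tau$. By \eqref{eq:exchange} it vanishes for $z_{j+2}=-u^2\tau$, so it is divisible by $z_{j+2}^2-u^4\tau^2$. If $i\ge j+2$ and $z_i^2-u^4\tau^2$ divides $g$, then it divides the specializations of $S_i$ and $S_i'$, and by symmetry so does $z_{i+1}^2-u^4\tau^2$. The same argument applies to the left of $j$. Hence
\[
g=\tau G\prod_{i<j}(\tau^2-u^2z_i^2)\prod_{i>j+1}(z_i^2-u^4\tau^2),
\]
and $G$ is independent of $\tau$ by the degree bound.

Let $\theta_i$ multiply a monomial by $u$ or $-u^2$ according as it is odd or even in $z_i$. Comparing \eqref{eq:exchange} at $(z_i,z_{i+1})=(0,z)$ and $(z,0)$, and starting from $z_1=0$, we find
\[
M_n|_{z_j=0}=\theta_1\cdots\theta_{j-1}\Big(M_{n-1}(z_1,\dots,\widehat{z_j},\dots,z_n)\prod_{i\ne j}z_i\Big).
\]
Apply this twice and use $\theta_iz_i\theta_iz_i=-u^3z_i^2$. The coefficient of $z_j^0z_{j+1}^1$ in $M_n$ is then
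\[
S_j(0,0)=(-u^3)^{j-1}M_{n-2}\prod_{i\ne j,j+1}z_i^2.
\]
Comparing coefficients of $\tau$ in $g$ gives $G=2u^jM_{n-2}$.

The specialization $x_j=1/p$ is $z_j=u\tau$, $z_{j+1}=\tau$. There the part of $M_n$ coming from $N_n^+$ equals $(1+u^2)\tau S_j(\tau,u\tau)$. Therefore
\[
N_n^+=(1+p^{-1})N_{n-2}\prod_{i<j}(1-x_{i,j+1}^2)\prod_{i>j+1}(1-x_{ji}^2),
\]
and it remains to divide by $\cD_n$.
\end{proof}

\subsection{The global series}
For odd $p$ and a $p$-adic unit $u$, put $\chi_p(p^vu)=(\frac up)$. For $m\ne0$, and $m'$ positive and prime to $S$, put
\[
[m,m']=\prod_{p\notin S}\chi_p(m)^{v_p(m')},\qquad\{m,m'\}=\prod_{p\in S}(m,m')_p.
\]
By Hilbert reciprocity, $[m,m']=\{m,m'\}$ if $\pm m$ is a product of primes in $S$. If $m$ is positive and prime to $S$, then
\begin{equation}\label{eq:recip}
[m,m'][m',m]\prod_{p\notin S}\chi_p(-1)^{v_p(m)v_p(m')}=\{m,m'\}.
\end{equation}
For a tuple $\m=(m_1,\dots,m_{n-1})$ of positive integers prime to $S$, put $m_0=m_n=1$ and
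\begin{equation}\label{eq:H}
H(\m)=\prod_pH_p(v_p(\m))\prod_{j\text{ even}}[m_j,m_{j-1}m_{j+1}].
\end{equation}
By \eqref{eq:parity} and \eqref{eq:recip}, replacing ``even'' by ``odd'' multiplies $H(\m)$ by $\prod_j\{m_j,m_{j+1}\}$. The \emph{class} of an integer prime to $S$ is its image in $\prod_{p\in S}\Z_p^\times/\Z_p^{\times2}$. For a function $\Psi$ of the classes of the $m_j$, the quadratic Weyl group multiple Dirichlet series of type $A_{n-1}$ is
\[
\cZ_n(s_1,\dots,s_{n-1};\Psi)=\sum_\m\frac{\Psi(\m)H(\m)}{m_1^{s_1}\cdots m_{n-1}^{s_{n-1}}}.
\]
We take $\cZ_0$ and $\cZ_1$ to be constants. Over fields with enough roots of unity, such series are Whittaker coefficients of Borel Eisenstein series on the double cover of $\GL_n$ \cite{BBF,CO2}. Our proofs use only the definition.

We shall specialize certain nonadjacent $s_j$ to positive integers, with $\Psi$ a character in the corresponding $m_j$, and keep the real parts of the other variables large. The sums over these $m_j$ are then performed first. They give Dirichlet $L$-values, modified at the primes dividing the other $m_i$, and of polynomial growth in those $m_i$. Whenever $s_j=1$ the Dirichlet character will be nonprincipal, so that we obtain the value of the analytic continuation.

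\section{Local densities}\label{sec:local}

As in Hironaka's work on spherical functions \cite{Hi}, the densities inherit functional equations from binary forms. For a character $\xi$ of $\Q_p^\times$, let $c(\xi)$ be its conductor exponent. Put $L(t,\xi)=(1-\xi(p)t)^{-1}$ if $c(\xi)=0$, and $L(t,\xi)=1$ otherwise. The prime $2$ is allowed here.

\begin{lem}\label{lem:binary}
Let $q$ be a nondegenerate binary form with Gram matrix over $\Z_p$. Let $\xi^2=1$ and $\xi'=\xi\cdot(-\det q,\,\cdot\,)_p$. Then
\[
\int_{\Z_p^2\setminus p\Z_p^2}\xi(q(z))(pt)^{v_p(q(z))}\,dz\ \in\ (1-t^2)L(t,\xi)L(t,\xi')\,\cP_m,
\]
where $m$ is the even integer $v_p(4\det q)-c(\xi)-c(\xi')$.
\end{lem}

\begin{proof}
Put $\delta=-\det q$ and $t=p^{-s}$. Identify $\Q_p^2$ with the quadratic algebra $F=\Q_p[\sqrt\delta]$ so that $q=\lambda N_{F/\Q_p}$. The integral divided by $1-t^2$ is $\xi(\lambda)|\lambda|^{s-1}$ times Tate's integral of the characteristic function of $\Z_p^2$ against $\omega=\xi\circ N$. The $L$-factor of $\omega$ is $L(t,\xi)L(t,\xi')$. So the integral is $(1-t^2)L(t,\xi)L(t,\xi')g(t)$ for a polynomial $g$.

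Let $\psi$ be an additive character with kernel $\Z_p$, and put $\psi_F(z)=\psi(\tr(\lambda z/2\sqrt\delta))$. Then $\psi_F(z\bar z')=\psi(\pm\det(z,z'))$. The Fourier transform of our characteristic function is thus its Galois conjugate, which has the same Tate integral. As $\omega$ is trivial on $\Q_p^\times$ and $\psi_F$ is trivial on $\Q_p$, we have $\varepsilon(\frac12,\omega,\psi_F)=1$. This is the theorem of Fr\"ohlich and Queyrut \cite{FQ} if $F$ is a field, and the identity $\varepsilon(\frac12,\xi,\psi)\varepsilon(\frac12,\xi,\bar\psi)=1$ if $F$ is split. Hence
\[
\varepsilon(s,\omega,\psi_F)=\big(p^{c(\xi)+c(\xi')}|4\delta/\lambda^2|\big)^{1/2-s}.
\]
The local functional equation now gives
\[
g(1/pt)=|\lambda|^{1-2s}\varepsilon(s,\omega,\psi_F)g(t)=(pt^2)^{-m/2}g(t).\qedhere
\]
\end{proof}

Write $u_0=1$ and $\Delta=p^{v_n}u_n$ with $u_n$ a unit. For units $u_1,\dots,u_{n-1}$ put
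\[
\Omega_p(u;\x)=\sum_v\beta_p(p^{v_1}u_1,\dots,p^{v_{n-1}}u_{n-1})\,\x^v.
\]
Both $\Omega_p$ and $f_n$ converge absolutely when all $|x_j|\le1/p$.

\begin{prop}\label{prop:local}
For every $p$, the series $\cD_n\Omega_p$ is a polynomial of degree at most $v_p(\Delta)+4j(n-j)$ in $x_j$. For $p\notin S$,
\begin{equation}\label{eq:local}
\Omega_p(u;\x)=\cD_n\sum_{a,b\in\Z_{\ge0}^{n-1}}\eta_p\,H_p(b_1,a_2,b_3,\dots)H_p(a_1,b_2,a_3,\dots)\,\x^{a+b},
\end{equation}
where $a_0=b_0=a_n=b_n=0$ and
\[
\eta_p=\prod_{j=1}^{n-1}\chi_p(-u_{j-1}u_{j+1})^{b_j}\chi_p(-1)^{b_jb_{j+1}}.
\]
\end{prop}

\begin{proof}
Let $\xi^2=1$ and $\xi(p)=1$. By a $(j,\xi)$-slice we mean the average of a $j$-slice against $\xi(u_j)$, the other $u_i$ being fixed. Let $g\in\GL_2(\Z_p)$ act on the coordinates $j,j+1$. For $i\ne j$ it changes $d_i(y)$ only by the square of a unit. Moreover $d_j(g\cdot y)$ is the value at the first row of $g$ of an integral binary form, whose determinant is $d_{j-1}(y)d_{j+1}(y)$ by Sylvester's identity. Average over $g$, apply Lemma \ref{lem:binary}, and multiply by $\cD_n$. We find that the $(j,\xi)$-slices of $\cD_n\Omega_p$ of level $m=v_{j-1}+v_{j+1}$ lie in
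\begin{equation}\label{eq:oslices}
(1-t^2)^2L(t,\xi)L(t,\xi')\,\cP_{m+v_p(4)-c(\xi)-c(\xi')},\qquad\xi'=\xi\cdot(-p^mu_{j-1}u_{j+1},\,\cdot\,)_p.
\end{equation}
The lowest and highest degrees of such a polynomial add up to at most $m+4$. The first assertion follows from Lemma \ref{lem:support}(b), applied to the union over $u$ of the supports.

Now let $p\notin S$ and put $\theta=\chi_p(-u_{j-1}u_{j+1})$. The spaces \eqref{eq:oslices} are
\[
\begin{array}{c|cc}
&\xi=1&\xi=\chi_p\\\hline
m\text{ even}&(1+t)(1+\theta t)\cP_m&(1-t^2)^2\cP_{m-2}\\
m\text{ odd}&(1+t)(1-t^2)\cP_{m-1}&(1-t^2)(1+\chi_p(-1)\theta t)\cP_{m-1}.
\end{array}
\]
Since $\eta_p$ depends only on parities, $\cD_n$ times the right side of \eqref{eq:local} is the sum over $a,b$ formed with the coefficients of $N_n$ in place of $H_p$. In this sum fix the $a_i,b_i$ with $i\ne j$, and put $m'=b_{j-1}+b_{j+1}$ and $m''=a_{j-1}+a_{j+1}$. The dependence on $u_j$ is through $\xi=\chi_p^{m'}$. The sum over $a_j$ is a slice of $N_n$ of level $m'$, evaluated at $t$. The sum over $b_j$ is a slice of level $m''$, evaluated at $\chi_p(-1)^{m'}\theta t$. By \eqref{eq:slices}, in each of the four cases the product lies in the space given in the table.

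Thus the difference of the two sides of \eqref{eq:local}, multiplied by $\cD_n$, has all its slices in these spaces. Its constant term vanishes, because $\beta_p=1$ on tuples of units. By Lemma \ref{lem:support}(a) the difference is zero.
\end{proof}

\section{The period identity}\label{sec:main}

Let $\zeta_S$ be the Riemann zeta function without its Euler factors at $S$. For $i<j$ put
\[
s_{ij}=\tfrac12+\sum_{i\le k<j}(s_k-\tfrac12),
\]
so that $x_{ij}=p^{-s_{ij}}$ when all $x_k=p^{-s_k}$. Given $e\in E$, let $T$ consist of the inner nodes $j$ with $j\equiv e_i\pmod2$, where $\ell_{i-1}<j<\ell_i$. Let $T'=I\setminus T$. Delete $j$ and $j+1$ from $\{1,\dots,n\}$ for each $j\in T$, and call the remaining set $J=\{j_1<\dots<j_a\}$. Put
\[
s_J=(s_{j_1j_2},\dots,s_{j_{a-1}j_a}),\qquad\zeta_T=\prod_{j\in T}\ \prod_{i\in J,\ i>j}\zeta_S(2s_{j+1,i}).
\]
Define $J'$, $s_{J'}$ and $\zeta_{T'}$ in the same way from $T'$. A block of even size gives its first and last indices to one of $J,J'$ and nothing to the other. A block of odd size gives its first index to one and its last index to the other. Hence
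\[
|J|+|J'|=2r.
\]

\begin{thm}\label{thm:main}
Let $Q$ be any positive definite integral symmetric matrix of size $n$, and let $P$ have $r\ge2$ blocks. For $\operatorname{Re}w_j$ sufficiently large,
\begin{multline*}
Z_P(w)\prod_{j\in\{\ell_1,\dots,\ell_r\}}\ \prod_{i<j}\zeta_S(2s_{ij})\\
=\sum_{e\in E}\zeta_T\zeta_{T'}\sum_\nu c_{e,\nu}(w)\,\cZ_{|J|}(s_J;\Psi_{e,\nu})\,\cZ_{2r-|J|}(s_{J'};\Psi'_{e,\nu}).
\end{multline*}
The sum over $\nu$ is finite. Each $c_{e,\nu}(w)\prod_{p\in S}\prod_{i<j}(1-p^{-2s_{ij}})$ is a polynomial in the $p^{-w_j}$ with $p\in S$, of degree at most $v_p(\Delta)+4j(n-j)$ in $p^{-w_j}$.
\end{thm}

\begin{proof}
Fix $e$. By Proposition \ref{prop:mass} we must evaluate $\sum_D\prod_p\sigma_p^e(D)$. We first omit all primes beyond a large bound $X$, both from the product and from the $D_j$. All Euler products below are truncated in the same way, so that every rearrangement is absolutely convergent.

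\emph{The primes in $S$.} For outer $j$ write $D_j=C_jD_j'$, where $C_j$ is a product of primes in $S$ and $D_j'$ is prime to $S$. Fix the $C_j$ modulo squares and the classes of the $D_j'$; there are finitely many choices. Then $\prod_{p\in S}\sigma_p^e$ depends only on $C$, and $\prod_{p\notin S}\sigma_p^e$ depends only on $D'$. The sum of the first product over $C$ is a finite linear combination of products over $p\in S$ of values $\Omega_p(u;\pm p^{-s_1},\dots,\pm p^{-s_{n-1}})$. By Proposition \ref{prop:local} it has the form required of $c_{e,\nu}$.

\emph{The other primes.} For $p\notin S$ insert \eqref{eq:local} into $\sigma_p^e$. Let $j$ be an inner node of the $i$th block. The sign $h_p^e$ depends on $D_j$ through $(D_j,-D_{j-1}D_{j+1})_p^{e_i}$. So $\eta_ph_p^e$ depends on $u_j$ through $\chi_p(u_j)^{b_{j-1}+b_{j+1}}$ if $e_i=0$, and through $\chi_p(u_j)^{a_{j-1}+a_{j+1}}$ if $e_i=1$. Averaging over the inner $u_j$ retains exactly the terms in which all these exponents are even. In those terms the inner $u_j$ may be chosen at will.

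Multiply over $p\notin S$, and let $A_j,B_j$ be the integers with valuations $a_j,b_j$. The polynomials $\cD_n$ change the $D_j$ only by squares, so they factor out as $\prod_{i<j}\zeta_S(2s_{ij})^{-1}$. Put $C_0=1$, $C_n=\Delta$ and $C_j=1$ for $j\in I$. At every node we may now take $u_j$ to be the unit part of $D_j:=A_jB_jC_j$. Put
\[
\m=(B_1,A_2,B_3,\dots),\qquad\m'=(A_1,B_2,A_3,\dots).
\]
The parity conditions say that
\begin{equation}\label{eq:squares}
m_{j-1}m_{j+1}\text{ is a square for }j\in T,\qquad m'_{j-1}m'_{j+1}\text{ is a square for }j\in T'.
\end{equation}
By \eqref{eq:recip} and Hilbert reciprocity,
\begin{equation}\label{eq:sign}
\prod_{p\notin S}\eta_ph_p^e=\Phi\prod_j[A_{j-1}A_{j+1},B_j],\qquad\Phi=\prod_j\{-C_{j-1}C_{j+1}B_{j+1},B_j\}\prod_{p\in S}h_p^e.
\end{equation}
What remains of the sum over $D'$ is therefore
\begin{equation}\label{eq:strands}
\prod_{p\notin S}(1-p^{-1})^{n-r}\sum_{\m,\m'}\Psi(\m,\m')H(\m)H(\m')\prod_j(m_jm_j')^{-s_j},
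\end{equation}
subject to \eqref{eq:squares}. Here $\Psi$ is $\Phi\prod_j\{m_j',m_{j+1}'\}$ times the indicator of the chosen classes at the outer nodes. It depends only on the classes of the variables.

\emph{Removal of the inner nodes.} We claim that, subject to \eqref{eq:squares}, $\Psi$ does not depend on $m_j$ for $j\in T$, nor on $m'_j$ for $j\in T'$. This is clear for $\prod_j\{m_j',m_{j+1}'\}$. If $e_i=0$ the variable in question is $A_j$, which does not occur in $\Phi$. If $e_i=1$ it is $B_j$, which occurs in $\Phi$ through
\[
\{-C_{j-1}C_{j+1}B_{j-1}B_{j+1},B_j\}\{-D_{j-1}D_{j+1},B_j\}=\{A_{j-1}A_{j+1},B_j\}=1.
\]
This proves the claim. Likewise, the two symbols in \eqref{eq:H} involving $m_j$ cancel when $j\in T$.

By \eqref{eq:squares}, the $m_i$ with $i\notin T$ and $j_k\le i<j_{k+1}$ agree modulo squares. Those with $i\notin T$ lying in none of these intervals are squares. Nodes are removed in consecutive pairs, so the remaining symbols in \eqref{eq:H} are exactly those of $\cZ_{|J|}$ in the common square classes.

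Apply Proposition \ref{prop:contract} at the nodes of $T$ in decreasing order. It gives
\[
(1-p^{-1})^{|T|}\sum_{\substack{v_{j-1}\equiv v_{j+1}\ (2)\\\text{for }j\in T}}H_p(v)\x^v=\frac{f_{|J|}(z_{j_1},\dots,z_{j_a})}{\prod_{j\in T}\big(\prod_{i<j}(1-x_{ij}^2)\prod_{i\in J,\,i>j}(1-x_{j+1,i}^2)\big)}
\]
when $x_j=1/p$ for all $j\in T$. This is an identity of power series in the $x_i$ with $i\notin T$, and $x_{j_kj_{k+1}}$ is the product of those with $j_k\le i<j_{k+1}$. The denominator is even in every variable. So the identity holds separately for each pattern of parities, and its product over $p$ may be weighted by any function of the square classes.

Doing the same for $T'$ uses up the rest of the first factor of \eqref{eq:strands}, since $|T|+|T'|=n-r$. Thus \eqref{eq:strands} equals
\[
\zeta_T\zeta_{T'}\prod_{j\in I}\prod_{i<j}\zeta_S(2s_{ij})\ \sum_{\m,\m'}\Psi(\m,\m')H(\m)H(\m')\,\m^{-s_J}\,\m'^{\,-s_{J'}},
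\]
where $\m,\m'$ are now the unrestricted summation variables of $\cZ_{|J|}$ and $\cZ_{|J'|}$. Together with $\prod_{i<j}\zeta_S(2s_{ij})^{-1}$, this gives the zeta factors in the theorem.

\emph{Passage to the limit.} Each even block supplies one variable with constant exponent $n_i/2$. All other exponents involve $w$. Fix the classes of the variables of the second kind. Then $\Psi$ is a constant times a product of characters of the variables of the first kind, because no symbol in $\Psi$ involves inner nodes of two different blocks. So the sum splits into finitely many products $\cZ_{|J|}\cZ_{|J'|}$.

Let $X\to\infty$ in each Dirichlet coefficient with respect to $w$. The constant zeta factors have arguments at least $2$. Convergence is therefore in question only for a block of size $2$, with inner node $j$ say. At a prime $p\nmid D_{j-1}D_{j+1}$, the sign $\eta_ph_p^e$ depends on $a_j,b_j$ through $\chi_p(-D_{j-1}D_{j+1})^{b_j+e_i(a_j+b_j)}$. The surviving variable thus carries the character of the imaginary field $\Q(\sqrt{-D_{j-1}D_{j+1}})$. This character is nonprincipal, and its Euler product converges at $1$ to the $L$-value.
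\end{proof}

For example, flags of type $(2,2,2)$ in $\Z^6$ lead to a series of type $A_5$, as anticipated in \cite[\S8]{CP}, together with products of types $A_3$ and $A_1$. So do flags with any three even blocks in any positive definite lattice.

\section{Explicit formula for unimodular lattices}\label{sec:uni}

\subsection{The identity}
Let $n=k+l$ with $k,l\ge2$, and put $s=w+1-n/2$. Let $Z_{k,l}(w)$ be the sum of $Z_P(w)$, for $P$ of type $(k,l)$, over the genera of positive definite unimodular lattices of rank $n$. Unless $8\mid n$, the genus of $\Z^n$ is the only one. Taking orthogonal complements shows that $Z_{k,l}=Z_{l,k}$, so for odd $n$ we assume that $k$ is even. In this section $\kappa_m$ is taken at $p=2$. Put
\[
c_m=\prod_{j=1}^m\pi^{-j/2}\Gamma(j/2)\prod_{0<2j<m}\zeta(2j),\qquad\lambda_m=\kappa_m\prod_{0<2j<m}(1-4^{-j})^{-1}.
\]
For $e\in\{0,1\}$, $v\ge0$ and odd $d$, define
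\[
\rho_{e,v}(d)=\frac{2^{v+5}}{\lambda_k\lambda_l}\int h_2(y_1)^e\,dy.
\]
The integral is over the unimodular symmetric $y$ over $\Z_2$ which are equivalent to $I_n$ over $\Q_2$ and satisfy $d_k(y)\in2^vd\,\Z_2^{\times2}$. It depends only on $d\bmod8$ and is evaluated in Proposition \ref{prop:two}. Put
\[
\Pi_e=\prod_{\substack{0<i<k\\i\equiv e\ (2)}}\zeta_2(2w-n+1+i)\prod_{\substack{0<i<k\\i\equiv e+n\ (2)}}\zeta_2(2w-i).
\]

\begin{thm}\label{thm:uni}
For $\operatorname{Re}w$ sufficiently large,
\[
Z_{k,l}(w)\prod_{i=0}^{k-1}\zeta_2(2w-i)=\frac{c_kc_l}4\sum_{v\ge0}2^{-vs}\big(\Pi_0\Sigma_{0,v}+\Pi_1\Sigma_{1,v}\big).
\]
Write $\psi_m=\big(\frac{(-1)^{m/2}2^v}{\cdot}\big)$ for even $m$. If $k$ and $l$ are even, then
\[
\Sigma_{0,v}=\cZ_4(\tfrac k2,s,\tfrac l2;\psi_k\otimes\rho_{0,v}\otimes\psi_l),\qquad\Sigma_{1,v}=\rho_{1,v}(1)L_2(\tfrac k2,\psi_k)L_2(\tfrac l2,\psi_l).
\]
If $k$ is even and $l$ is odd, then
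\[
\Sigma_{0,v}=\cZ_3(\tfrac k2,s;\psi_k\otimes\rho_{0,v}),\qquad\Sigma_{1,v}=\cZ_3(\tfrac k2,s+\tfrac{l-1}2;\psi_k\otimes\chi_{-4}^{(l+1)/2}\rho_{1,v}).
\]
If $k$ and $l$ are odd, then, with $a,b$ running over the odd positive integers,
\[
\Sigma_{0,v}=\sum_{a,b}\frac{\chi_{-4}(b)^{n/2}\rho_{0,v}(ab)}{a^sb^w},\quad\Sigma_{1,v}=\sum_{a,b}\frac{\chi_{-4}(a)^{(k-1)/2}\chi_{-4}(b)^{(l+1)/2}\rho_{1,v}(ab)}{a^{s+(k-1)/2}\,b^{s+(l-1)/2}}.
\]
\end{thm}

\begin{proof}
We follow the proof of Theorem \ref{thm:main} with $S=\{2\}$ and $C_k=2^v$. Since $y$ is equivalent to $I_n$ over $\Q_p$, we have $h_p(y_1)h_p(y_2)=(D,D)_p$, whose product over $p$ is $1$. So it suffices to double the terms indexed by $(e,0)\in E$.

The pairs of indices in different blocks give the zeta product on the left and the product $\Pi_e$. The pairs inside a block of size $m$ contribute $\prod_{0<2j<m}\zeta_2(2j)/\prod_{j=2}^m\zeta_2(j)$ to the right side. By \eqref{eq:mass}, the product of these two constants with $2c_P\sigma_2^{(e,0)}$ is $\frac14c_kc_l2^{-vs}\rho_{e,v}(A_kB_k)$.

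It remains to evaluate \eqref{eq:sign}, in which the removed variables may be set equal to $1$. In both cases $B_j$ is a square for $j\ge k$ with $j\equiv n\pmod2$, and the other $B_j$ with $j\ge k$ agree modulo squares. If $e=0$, then for $j\le k$ the $B_j$ of even index are squares and those of odd index agree modulo squares. The sign is
\[
\{-1,B_1\cdots B_{n-1}\}\,\{2^v,B_{k-1}B_{k+1}\}\,[A_k,B_{k-1}B_{k+1}].
\]
If $e=1$, the same holds for the $A_j$ with $j\le k$, and the sign is
\[
\{-1,A_1\cdots A_{k-1}B_k\cdots B_{n-1}\}\,\{2^v,A_{k-1}B_{k+1}\}\,\{A_{k-1},B_k\}\,[A_{k-1},B_k]\,[A_k,B_{k+1}].
\]
Reading these off for each parity of $k$ and $l$ gives the six series. For $e=1$ and $n$ odd we also use the remark after \eqref{eq:H} to reverse the symbol.
\end{proof}

\subsection{The dyadic factor}
Let $\gamma$ be the Weil index of quadratic forms over $\Q_2$, that is, the exponential of the oddity \cite[Ch.~15]{CS}. It is multiplicative in direct sums, and $\gamma(2^vu)=e^{2\pi iu/8}\chi_8(u)^v$ for a unit $u$. For any function $\phi$ of forms put $\phi_*(y)=\phi(2y)$. The functions $\gamma^\alpha\gamma_*^\beta$, with $\alpha\bmod8$ and $\beta\in\{0,1\}$, form a group $W$ of order $16$. We call $\alpha+\beta\bmod2$ the \emph{parity} of such a function.

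For $\phi\in W$, let $\cA_j^\alpha(\phi)$ be the mean of $i^{\alpha A_{11}}\phi(A)(2t)^{v_2(\det A)}$ over symmetric matrices $A$ of size $j$ over $\Z_2$. Let $\cE_j^\alpha(\phi)$ be the mean over those with even diagonal. We omit $\alpha$ when it is $0$. These rational functions of $t$ are determined by $\cA_0=\cE_0=1$ and
\begin{align*}
\cA_j^\alpha={}&\big(\tfrac12\langle i^{\alpha u}\phi(u)\rangle+(-1)^\alpha2^{-j}t\langle\phi(2u)\rangle\big)\cA_{j-1}+2^{1-j}t^2\cA_j\\
&+\tfrac12(1-2^{1-j})\big\langle(-1)^{\alpha a}\phi\sm{2a}11c\big\rangle\cA_{j-2},\\
\cE_j^\alpha={}&2^{1-j}\big((-1)^\alpha t\langle\phi(2u)\rangle\cE_{j-1}+t^2\langle\phi(u)\rangle\cA_{j-1}+t^2\cE_j\big)\\
&+(1-2^{1-j})\big\langle(-1)^{\alpha a}\phi\sm{2a}11{2c}\big\rangle\cE_{j-2}.
\end{align*}
The brackets denote the mean over odd $u$, or over all $a,c$, modulo $8$.

To prove these recursions we examine the first row, as in \cite{BCFJK}. If $A_{11}$ is odd, split it off. If it is even and another entry of the row is odd, split off a unimodular plane. If the whole row is even, split off $A_{11}$ when $v_2(A_{11})=1$, and otherwise halve the first basis vector. In each case the remaining matrix is uniformly distributed of the original kind, with one exception. When the diagonal is required to be even and $A_{11}=4u$, we halve the first vector and split off $u$, and the complement is uniform among all symmetric matrices.

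Put $U_m(\phi)=\cA_m(\phi)|_{t=0}$ and
\begin{align*}
Y_j(\phi,\gamma^\alpha)&=2^{-j}\cA_j(\phi_*)+(1-2^{-j})\cA_j^\alpha(\phi_*),\\
Y_j(\phi,\gamma^\alpha\gamma_*)&=4^{-j}\cE_j(\phi_*)+2^{-j}(1-2^{-j})\cE_j^\alpha(\phi_*).
\end{align*}

\begin{prop}\label{prop:two}
The series $\sum_v\rho_{e,v}(d)\chi_8(d)^{ev}t^v$ equals
\[
\frac{\kappa_k\kappa_l}{4\lambda_k\lambda_l}\sum_{j=0}^{\min(k,l)}\frac{2^{-j(j-1)/2}\,t^j}{\kappa_j\kappa_{k-j}\kappa_{l-j}}\sum_{\phi,\psi}\frac{U_{k-j}(\phi\psi)U_{l-j}(\psi)Y_j(\phi,\psi)}{\phi(I_{k-1}\oplus d)\,\psi(I_n)},
\]
where $\psi$ runs over $W$ and $\phi$ over the elements of parity $e$. In particular
\begin{equation}\label{eq:odd}
\rho_{0,0}=F_kF_l+\chi_{-4}G_kG_l,\qquad\rho_{1,0}=G_kF_l+\chi_{-4}F_kG_l.
\end{equation}
Here $F_m=1$ and $G_m=2^{(1-m)/2}\chi_8(m)\chi_{-4}^{(m-1)/2}$ for odd $m$. For even $m$ we have $F_m(d)=1$ and $G_m(d)=0$ if $(-1)^{m/2}d\equiv3\pmod4$, and otherwise
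\[
F_m(d)=1+\frac{2^{1-m}}{1-\chi_8(d)2^{-m/2}},\qquad G_m(d)=\frac{(-1)^{\lfloor m/4\rfloor}2^{1-m/2}}{1-\chi_8(d)2^{-m/2}}.
\]
\end{prop}

\begin{proof}
On a form of rank $m$ and determinant $2^vd$ we have $\gamma^2=i^m\chi_{-4}(d)$ and $\gamma_*/\gamma=\chi_8(d)$. For fixed rank and determinant, $\gamma$ is proportional to the Hasse invariant. Hence $\frac1{16}\sum_\psi\psi(y)/\psi(I_n)$ detects equivalence to $I_n$ among unimodular $y$. When $v_2(\det y_1)=v$, the sum $\frac18\sum_\phi\phi(y_1)/\phi(I_{k-1}\oplus2^vd)$ is $h_2(y_1)^e$ times the indicator of $\det y_1\in2^vd\,\Z_2^{\times2}$. So we must integrate $\phi(y_1)\psi(y)(2t)^{v_2(\det y_1)}$ over all unimodular $y$.

Suppose $y_1$ has corank $j$ modulo $2$. Splitting off its unimodular part $V$ gives $y_1\cong V\oplus2A$ with $A$ of size $j$. After summing over the possible radicals, the measure becomes $2^{-j(j+1)/2}\kappa_k(\kappa_j\kappa_{k-j})^{-1}dV\,dA$. The $j\times l$ block adjoining $2A$ must have rank $j$ modulo $2$, which has probability $\kappa_l/\kappa_{l-j}$. We bring it to the form $(I_j\ 0)$. Then $y$ is unimodular exactly when the last diagonal block $V'$ of size $l-j$ is, and
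\[
y\cong V\oplus V'\oplus B,\qquad B=\sm{2A}{I_j}{I_j}C,
\]
with $C$ uniformly distributed. The integrals over $V$ and $V'$ are $U_{k-j}(\phi\psi)$ and $U_{l-j}(\psi)$.

Let $a,c$ be the diagonals of $A,C$, and write $A[c]={}^tcAc$. The oddity of a unimodular form is the norm of a characteristic vector modulo $8$, and $(c,0)$ is characteristic for $B$. Also $\gamma_*(B)=2^{-j}\sum_{z\bmod2}i^{B[z]}$. Therefore
\[
\gamma(B)=i^{A[c]},\qquad\gamma_*(B)=i^{C[a]}.
\]
For fixed $c\bmod2$, the mean of $i^{C[a]}$ is $1$ if $a\equiv0$ and is $0$ otherwise. Any nonzero $c\bmod2$ may be moved to the first basis vector. So the mean over $A$ and $C$ is $(2t)^jY_j(\phi,\psi)$, which proves the first formula.

Let $\pi_m$ be the product of $1-2^{-j}$ over odd $j\le m$. The recursion at $t=0$ shows that $U_m/\pi_m$ is $1$ at $\phi=1$ and $2^{-m/2}$ at $\gamma_*^{\pm1}$. For even $m$ it is $2^{-m}$ at $\gamma^{\pm1},\gamma^2$ and $2^{-3m/2}$ at $\gamma^{\pm1}\gamma_*$. For odd $m$ it vanishes at these five functions. This accounts for $W$ modulo $\gamma^4=(-1)^{\mathrm{rank}}$. Summing $U_m(\phi)/(2\lambda_m\phi(I_{m-1}\oplus d))$ over the even and the odd $\phi$ gives $F_m$ and $G_m$ respectively. As $\gamma(d\oplus d)=\chi_{-4}(d)\gamma(I_2)$, the term $j=0$ is \eqref{eq:odd}.
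\end{proof}

When $8\mid n$ the two genera can be separated, since $y$ is even exactly when $V$, $V'$ and $C$ are. For the even genus one replaces $U_m$ by $2^{-m}\cE_m|_{t=0}$ and keeps only the first term of $Y_j$.

For $k=l=2$ we have $c_2=1/\pi$, $\epsilon(I_4)=384$, $\rho_{0,0}(3)=4/3$ and $\rho_{0,0}(7)=0$. The terms with $D\equiv3\pmod4$ in Theorem \ref{thm:uni} thus give \eqref{eq:CP} with $c=128/\pi^2$, in agreement with $r_{2,4}(3)=32$. The constant printed in \cite{CP} differs from this by a factor $2$, because the factor $\frac12$ in Proposition 5.4 there is dropped in the theorem that follows it.

\section{Subspaces of fixed discriminant in $\Z^n$}\label{sec:count}

Let $R_{k,n}(D)$ be $R_P(D)$ for $Q=I_n$ and $P$ of type $(k,n-k)$. Let $\omega_n$ be the mass of the genus of $\Z^n$.

\begin{thm}\label{thm:count}
Let $n\ge5$ and $2\le k\le n-2$. As $D\to\infty$ through all positive integers,
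\[
r_{k,n}(D)\sim R_{k,n}(D)/\omega_n\qquad\text{and}\qquad r_{k,n}(D)=D^{n/2-1+o(1)}.
\]
\end{thm}

\begin{proof}
We first show that $R_P(D)\ll D^{n/2-1+\varepsilon}$ for every $Q$ and every $P$ with two blocks. It suffices to check that each factor in Theorem \ref{thm:main}, as a Dirichlet series in $s=w+1-n/2$, has coefficients $O(D^\varepsilon)$. Every nonconstant $s_{ij}$ is $s$ plus a nonnegative constant, which settles the zeta factors and the $c_{e,\nu}$. The $p$-parts of the series $\cZ_a$ that occur are specializations of \eqref{eq:f4} with $|x_1|,|x_3|\le1/p$. There the coefficient of $x_2^v$ is bounded by a polynomial in $v$, uniformly in $p$. Together with $L(1,\chi)\ll\log D$, this gives the bound.

For the lower bound we may assume that $k\le l=n-k$, so that $l\ge3$. Let $\mathcal Y_p$ be the set of $y\in K_p\cdot I_n$ with $d_k(y)\in D\Z_p^{\times2}$ and $h_p(y_1)=1$. On it $h_p(y_2)=(D,D)_p$, so both product conditions on Hasse invariants hold. Keeping only the corresponding genera in the proof of Proposition \ref{prop:mass}, we get
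\[
R_{k,n}(D)\gg D^{n/2}\prod_p\frac{4\vol\mathcal Y_p}{\kappa_k\kappa_l}.
\]
For $p\nmid2D$ the factor is positive. It equals $1+O(p^{-2})$ if $k>2$, and $1+\chi_p(-D)/p+O(p^{-2})$ if $k=2$. By Siegel's theorem the product of these factors is $\gg D^{-\varepsilon}$. We claim that $\vol\mathcal Y_p\gg|D|_p$ uniformly for $p\mid2D$.

For odd $p$, require the upper left block of size $k-1$ to be equivalent to $I_{k-1}$. Require the first row of its complement to begin with an element of $D\Z_p^{\times2}$ followed by a unit. Split off this unimodular plane, and require the remaining block to be unimodular with the determinant class that gives $y\cong I_n$. These conditions have measure $\gg|D|_p$.

For $p=2$ and odd $D$, the open set $\mathcal Y_2$ depends only on $D\bmod8$. It is nonempty because $I_4$ represents $D$. For even $D$ choose $u\in\{3,5,7\}$ with $(u,-D)_2=1$, which is possible since $3\cdot5\cdot7$ is a $2$-adic square. Over $\Z_2$ we have $I_5\cong\sm0110\oplus(-I_3)$, and $-I_3$ represents $u$. So $\mathcal Y_2$ contains a matrix $I_{k-2}\oplus u\oplus\sm{uD}110\oplus V$. It then contains every $y$ congruent to this one modulo $8$ with $d_k/d_{k-1}\in uD(1+8\Z_2)$. This proves the claim, and hence $R_{k,n}(D)=D^{n/2-1+o(1)}$.

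For a lattice $M$ of rank $k$, let $r(M)$ be the number of primitive isometric embeddings of $M$ into $\Z^n$, and let $\bar r(M)$ be the weighted mean of this number over the genus. Since $k\le n-3$, \cite[Thm.~2.1]{ELMW} gives
\[
r(M)=\bar r(M)\big(1+O_n((\min M)^{-\delta})\big)
\]
for some $\delta>0$ depending only on $n$. Divide by the number of automorphs of $M$ and sum over the classes of discriminant $D$. The sums of $r$ and $\bar r$ are $r_{k,n}(D)$ and $R_{k,n}(D)/\omega_n$.

It remains to show that, for fixed $Y$, the classes with $\min M\le Y$ are negligible in both sums. Such a sublattice of a lattice $\Lambda$ in the genus contains one of finitely many primitive vectors $z$. It is determined by its image in the orthogonal projection of $\Lambda$ along $z$. This projection has rank $n-1$ and is integral after scaling. By the first paragraph there are $O_Y(D^{(n-3)/2+\varepsilon})$ possible images, which is $o(R_{k,n}(D))$.
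\end{proof}

\section{Further questions}\label{sec:further}

\begin{itemize}
\item The coefficients $c_{e,\nu}$ are determined by finitely many $p$-adic volumes. It would be interesting to describe them through ramified Whittaker functions on the double cover. This might give closed formulas at $2$ for more than two blocks.
\item We have induced from characters of the Levi subgroup. Placing cusp forms on the blocks of size two should bring in Fourier coefficients of half-integral weight forms, and would record the shapes of the planes in a flag as well as their discriminants.
\item Proposition \ref{prop:local} makes no use of definiteness. For an indefinite form the character attached to a block of size two may be principal. We do not know the correct regularized form of Theorem \ref{thm:main} in that case.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AEW} M. Aka, M. Einsiedler and A. Wieser, \emph{Planes in four-space and four associated CM points}, Duke Math. J. \textbf{171} (2022).

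\bibitem{BCFJK} M. Bhargava, J. Cremona, T. Fisher, N. Jones and J. Keating, \emph{What is the probability that a random integral quadratic form in $n$ variables has an integral zero?}, Int. Math. Res. Not. (2016).

\bibitem{BBF} B. Brubaker, D. Bump and S. Friedberg, \emph{Weyl group multiple Dirichlet series, Eisenstein series and crystal bases}, Ann. of Math. \textbf{173} (2011).

\bibitem{Ca} J. W. S. Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.

\bibitem{CFG} G. Chinta, S. Friedberg and P. Gunnells, \emph{On the $p$-parts of quadratic Weyl group multiple Dirichlet series}, J. Reine Angew. Math. \textbf{623} (2008).

\bibitem{CG} G. Chinta and P. Gunnells, \emph{Weyl group multiple Dirichlet series constructed from quadratic characters}, Invent. Math. \textbf{167} (2007).

\bibitem{CO1} G. Chinta and O. Offen, \emph{Orthogonal period of a $\GL_3(\Z)$ Eisenstein series}, in: Representation theory, complex analysis, and integral geometry, Birkh\"auser, 2012.

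\bibitem{CO2} G. Chinta and O. Offen, \emph{A metaplectic Casselman--Shalika formula for $\GL_r$}, Amer. J. Math. \textbf{135} (2013).

\bibitem{CP} G. Chinta and V. Pereira J\'unior, \emph{Planes in $\Z^4$ and Eisenstein series}, arXiv:2110.13997.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{DIPP} A. Diaconu, B. Ion, V. Pa\c sol and A. Popa, \emph{Residues of quadratic Weyl group multiple Dirichlet series}, Adv. Math. \textbf{476} (2025), 110359.

\bibitem{DZ} P. Di Francesco and P. Zinn-Justin, \emph{The quantum Knizhnik--Zamolodchikov equation, generalized Razumov--Stroganov sum rules and extended Joseph polynomials}, J. Phys. A \textbf{38} (2005).

\bibitem{ELMW} M. Einsiedler, E. Lindenstrauss, A. Mohammadi and A. Wieser, \emph{Effective equidistribution of semisimple adelic periods and representations of quadratic forms}, arXiv:2503.21068.

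\bibitem{FQ} A. Fr\"ohlich and J. Queyrut, \emph{On the functional equation of the Artin $L$-function for characters of real representations}, Invent. Math. \textbf{20} (1973).

\bibitem{Hi} Y. Hironaka, \emph{Spherical functions of hermitian and symmetric forms III}, T\^ohoku Math. J. \textbf{40} (1988).

\bibitem{IK1} T. Ibukiyama and H. Katsurada, \emph{An explicit form of Koecher--Maass Dirichlet series associated with Siegel Eisenstein series}, RIMS K\^oky\^uroku \textbf{965} (1996).

\bibitem{IK2} T. Ibukiyama and H. Katsurada, \emph{An explicit formula for the Koecher--Maa\ss\ Dirichlet series for the Ikeda lifting}, Abh. Math. Sem. Univ. Hamburg \textbf{74} (2004).

\bibitem{IS} T. Ibukiyama and H. Saito, \emph{On zeta functions associated to symmetric matrices I}, Amer. J. Math. \textbf{117} (1995).

\bibitem{Ja} H. Jacquet, \emph{Repr\'esentations distingu\'ees pour le groupe orthogonal}, C. R. Acad. Sci. Paris S\'er. I \textbf{312} (1991).

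\bibitem{Ki} Y. Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge University Press, 1993.

\bibitem{Wu} L. Wurzinger, \emph{Counting primitive rank-two lattices in $\Z^4$}, arXiv:2611.35863.

\end{thebibliography}

\end{document}
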